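# A Short Proof for Frustrated Cycles in Binary MAP Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

A dual decomposition for MAP inference can be tightened along a cycle by adding either a full cluster or a single cycle inequality. Each option has a score, the decrease in the bound after one coordinate descent step. Sontag, Choe and Li proved that for binary variables, at a dual optimum, the best cluster and the best inequality have the same score. We give a short proof of this theorem from the definitions, with no primal linear program and no duality theorem. The locally maximizing pairs of states contain a loop that goes around the cycle once or twice. If it goes around once, both scores are zero. If it goes around twice, it determines a cycle inequality, and its cheapest shortcut attains both scores. The equality holds for each cycle separately. The same argument shows that the scores differ by at most $2\varepsilon$ when the dual is within $\varepsilon$ of optimal.

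## 1 Introduction

Finding the most probable (MAP) assignment of a graphical model is NP-hard, and many practical solvers minimize an upper bound obtained by dual decomposition. The bound can be loose when the preferences of the edges around a cycle conflict. Cluster pursuit [14] repairs this by enforcing consistency on selected cycles, ranked by a score $d(C)$. A graph may have exponentially many cycles, so the method needs a way to find a good one without scoring them all.

Sontag, Choe and Li [12] introduced a second score $d(C,F)$, attached to a single cycle inequality, and showed how to maximize it in nearly linear time. One inequality is a much weaker constraint than a cluster. Their main theorem [12, Theorem 4.1] says that nothing is lost in the binary case: at a dual optimum, the two scores have the same maximum. Their proof, deferred to a supplement, goes through the primal linear program by way of complementary slackness.

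In this paper, we prove the theorem by looking at a directed graph with two nodes per variable. Dual optimality forces the locally best arcs of this graph to contain a directed cycle, since otherwise there is an explicit descent direction. With only two states per variable, that directed cycle has one of two shapes, and the theorem can be read off from either. We use no outside result. In particular, we need neither LP duality, nor half-integrality of the pairwise relaxation [10], nor any description of the cut polytope [2].

Section 3 restates the two scores and Section 4 gives the proof. Two complements follow, an error bound away from optimality and a simpler form of the search algorithm. The proof depends on neither.

## 2 Background

We follow the notation of [12]. The task is to maximize $\sum_{\mathbf c}\theta_{\mathbf c}(\mathbf x_{\mathbf c})$ over binary variables $x_i\in\{0,1\}$, where the potentials are real-valued. The graph $G=(V,E)$ joins two variables when they share a factor. Every variable and every edge counts as a factor, with zero potential if necessary.

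### 2.1 Dual Decomposition

The dual objective is

$$L(\delta)=\sum_{\mathbf c}\max_{\mathbf x_{\mathbf c}}\theta^\delta_{\mathbf c}(\mathbf x_{\mathbf c}),\tag{1}$$

where the messages $\delta$ are unconstrained and

$$\begin{aligned}
\theta^\delta_i(x_i)&=\theta_i(x_i)+\sum_{j:\,ij\in E}\delta_{ij\to i}(x_i),\\
\theta^\delta_{ij}(x_i,x_j)&=\theta_{ij}(x_i,x_j)-\delta_{ij\to i}(x_i)-\delta_{ij\to j}(x_j)+\sum_{\mathbf c\ni i,j:\ |\mathbf c|\ge3}\delta_{\mathbf c\to ij}(x_i,x_j),\\
\theta^\delta_{\mathbf c}(\mathbf x_{\mathbf c})&=\theta_{\mathbf c}(\mathbf x_{\mathbf c})-\sum_{\{i,j\}\subseteq\mathbf c}\delta_{\mathbf c\to ij}(x_i,x_j)\qquad(|\mathbf c|\ge3).
\end{aligned}$$

The *beliefs* are $b_{ij}=\theta^\delta_{ij}$. We call $\delta$ *dual optimal* if it minimizes $L$.

### 2.2 Cluster Pursuit

The score of a cycle $C\subseteq E$ compares maximizing its edges separately with maximizing them jointly [14]:

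$$d(C)=\sum_{ij\in C}\max_{x_i,x_j}b_{ij}(x_i,x_j)-\max_{\mathbf x}\sum_{ij\in C}b_{ij}(x_i,x_j).\tag{2}$$

### 2.3 Cycle Inequalities

Let $F\subseteq C$ have odd size. We think of $F$ as asking the state to change across the edges of $F$ and nowhere else. A pair $(x_i,x_j)$ on an edge $ij\in C$ is *wrong for $F$* if $x_i=x_j$ and $ij\in F$, or if $x_i\ne x_j$ and $ij\notin F$. The other pairs are *right*.

An assignment changes state an even number of times around $C$, so it always uses a wrong pair. This is the cycle inequality for $(C,F)$ [2, 13]. Its score [12, Eq. 6] is

$$d(C,F)=\max\Big(0,\ \min_{e\in C}\,(R_e-W_e)\Big),\tag{3}$$

where $R_e$ and $W_e$ are the largest values of $b_e$ on right pairs and on wrong pairs. The difference $R_e-W_e$ is written $w^F_e$ in [12].

## 3 Both Scores in the Trellis

Fix a cycle $C$ and number its variables $1,\dots,\ell$ in order, with indices taken modulo $\ell$. The *trellis* of $C$ is the directed graph with the $2\ell$ nodes $(i,a)$, $a\in\{0,1\}$, and all arcs $(i,a)\to(i+1,a')$. Arcs correspond to pairs of states on edges. Directed cycles of length $\ell$ correspond to assignments.

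The *slack* of the arc $(i,a)\to(i+1,a')$ is

$$\max b_{i,i+1}-b_{i,i+1}(a,a')\ \ge\ 0.$$

An arc of slack zero is *tight*. For any beliefs,

$$d(C)=\text{the least total slack of a directed cycle of length }\ell,\tag{4}$$

$$d(C,F)=\text{the least slack of an arc that is wrong for }F.\tag{5}$$

Eq. 4 restates Eq. 2. Eq. 5 follows from Eq. 3, because the least slack of a wrong arc over the edge $e$ is $\max(R_e,W_e)-W_e=\max(0,R_e-W_e)$.

We need one way of changing the messages. Given a real function $h$ on the trellis nodes, add $h(i,x_i)$ to $\delta_{i,i+1\to i}(x_i)$ and subtract it from $\delta_{i-1,i\to i}(x_i)$, for every $i$. The two changes cancel in $\theta_i^\delta$. The only effect of this *shift* is that

$$\text{the belief of each arc }u\to v\text{ changes by }h(v)-h(u).\tag{6}$$

**Example 1.** Take the triangle of [12, Example 1], with $b_{ij}=\mathbf 1[x_i\ne x_j]$ on each edge. Its tight arcs form one directed cycle, which goes around the triangle twice:

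$$(1,0)\to(2,1)\to(3,0)\to(1,1)\to(2,0)\to(3,1)\to(1,0).$$

For $F=C$, the wrong arcs are the other six. Each is a shortcut that closes this cycle after one lap. For instance, $(3,0)\to(1,0)$ gives the assignment $(0,1,0)$, whose total slack is the slack of the shortcut. The proof below finds this picture in every cycle with $d(C)>0$ at a dual optimum.

## 4 Theoretical Results

We show the following for binary variables.

1. At a dual optimum, the two scores agree on every cycle.
2. Within $\varepsilon$ of the optimum, they agree up to $2\varepsilon$.
3. One maximum spanning forest yields the best cycle inequality.

**Theorem 4.1.** *If the variables are binary and $\delta$ is dual optimal, then every cycle $C$ of $G$ satisfies*

$$d(C)=\max_{F\subseteq C:\ |F|\text{ odd}}d(C,F).$$

*In particular, $\max_C d(C)=\max_{C,F:\,|F|\text{ odd}}d(C,F)$, which is Theorem 4.1 of [12].*

*Proof.* For odd $F$, every assignment uses a wrong arc, so $d(C)\ge d(C,F)\ge0$ by Eqs. 4 and 5. It remains to find an odd $F$ with $d(C)\le d(C,F)$.

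*Step 1: the tight arcs contain a directed cycle.* Suppose not. For $\eta>0$, let $h(u)$ be $\eta$ times the number of arcs in a longest tight path starting at $u$, and apply the shift of Eq. 6. The belief of every tight arc drops by at least $\eta$. If $\eta$ is small, every other arc stays strictly below the old maximum of its edge. So the maximum on every edge of $C$ drops, and no other term of $L$ changes. This contradicts optimality.

*Step 2: take a shortcut.* Let $Z$ be a simple directed cycle of tight arcs. Its length is a multiple of $\ell$ and the trellis has $2\ell$ nodes, so the length is $\ell$ or $2\ell$. If it is $\ell$, then $d(C)=0$ and any odd $F$ will do. Otherwise $Z$ visits every node exactly once, and therefore

$$\ell\text{ steps along }Z\text{ lead from any node }(i,a)\text{ to }(i,1-a).\tag{7}$$

Over each edge of $C$, the two arcs of $Z$ have different tails and different heads, so both keep the state or both change it. Let $F$ be the set of edges where they change it. By Eq. 7, $|F|$ is odd. The arcs wrong for $F$ are exactly those outside $Z$.

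By Eq. 5, some wrong arc $(i,a)\to(i+1,a')$ has slack $d(C,F)$. Since this arc is not in $Z$, the cycle $Z$ enters $(i+1,a')$ from $(i,1-a)$. By Eq. 7, the next $\ell-1$ arcs of $Z$ lead from $(i+1,a')$ to $(i,a)$. These tight arcs and the wrong arc form a directed cycle of length $\ell$ and total slack $d(C,F)$. By Eq. 4, $d(C)\le d(C,F)$. $\square$

The proof applies unchanged after the dual has been tightened by further clusters, or by cycle inequalities whose multipliers are included in the beliefs. The shift leaves all of those dual variables fixed.

It is remarked in [12] that the theorem extends to any decomposition at least as tight as the pairwise one. For a decomposition that lacks the messages $\delta_{ij\to i}$, the conclusion of Step 1 can be obtained from complementary slackness instead. Optimal edge marginals that agree on shared variables form a nonzero circulation on the tight arcs, and the support of such a circulation contains a directed cycle. Step 2 is the same.

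### 4.1 Away from Dual Optimality

For arbitrary beliefs, maximizing $d(C)$ is NP-hard [12, Theorem 4.2]. The argument above still bounds the loss from using cycle inequalities.

**Theorem 4.2.** *Let the variables be binary, let $\delta$ be arbitrary, and put $\varepsilon=L(\delta)-\inf L$. Then every cycle $C$ satisfies*

$$0\ \le\ d(C)-\max_{F\subseteq C:\ |F|\text{ odd}}d(C,F)\ \le\ 2\varepsilon.$$

*Proof.* The first inequality was proved above without using optimality. For the second, let $Z$ be a simple directed cycle of the trellis whose mean slack per arc, $m$, is smallest. Give each arc a cost equal to its slack minus $m$. No directed cycle has negative cost, so the least cost $h(v)$ of a directed walk ending at $v$ is finite. Every arc $u\to v$ satisfies

$$h(v)-h(u)\le\operatorname{slack}(u\to v)-m.$$

The shift of Eq. 6 therefore lowers each of the $\ell$ edge maxima by at least $m$. Hence $\ell m\le\varepsilon$, and $Z$ has total slack at most $2\ell m\le2\varepsilon$.

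Now apply Step 2 to this $Z$. Tightness was used there only to say that the arcs taken from $Z$ contribute no slack. They now contribute at most $2\varepsilon$, so $d(C)\le d(C,F)+2\varepsilon$ for some odd $F$. $\square$

**Example 2.** The factor 2 cannot be reduced. On a triangle with zero node potentials and $\delta=0$, let

$$\theta_{12}=\mathbf 1[x_1=x_2],\qquad\theta_{23}=\mathbf 1[x_2\le x_3],\qquad\theta_{31}=\mathbf 1[x_3<x_1].$$

Two of these conditions can hold together, but not all three, so $L(0)=3$ and $d(C)=1$. For every $F$ we have $R_{23}=W_{23}=1$, so $d(C,F)=0$.

To bound $\inf L$, replace each maximum in Eq. 1 by an average. Average over both states at each node, over the equal pairs on edges 12 and 23, and over the unequal pairs on edge 31. The messages cancel, giving $L\ge5/2$ everywhere. Thus $\varepsilon\le1/2$, and the upper bound in Theorem 4.2 is attained.

### 4.2 Separation Algorithm

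Let $s_{ij}=\max_{x_i=x_j}b_{ij}-\max_{x_i\ne x_j}b_{ij}$, and discard the edges with $s_{ij}=0$. A remaining cycle is *frustrated* if an odd number of its edges have $s_{ij}<0$. By Eq. 3, an odd $F$ has $d(C,F)>0$ exactly when $C$ is frustrated and $F$ is its set of negative edges. In that case $d(C,F)=\min_{e\in C}|s_e|$.

The algorithm of [12] maximizes this quantity by binary search on a threshold, building a spanning tree at each step. A single tree per component suffices:

1. Compute a maximum spanning forest $T$ for the weights $|s_e|$.
2. Choose signs $\tau_i\in\{\pm1\}$ with $\tau_i\tau_js_{ij}>0$ on every edge of $T$. Call an edge *violated* if $\tau_i\tau_js_{ij}<0$.
3. If no edge is violated, report that every $d(C,F)$ is zero. Otherwise return the cycle that a heaviest violated edge $e$ forms with $T$.

The signs $\tau_i$ cancel in the product around a cycle, so a cycle is frustrated exactly when it has an odd number of violated edges. Every frustrated cycle therefore has an edge of weight at most $|s_e|$. The returned cycle has one violated edge, so it is frustrated. All of its edges have weight at least $|s_e|$, since otherwise exchanging one of them for $e$ would improve $T$. The returned cycle is thus optimal.

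The running time is $O(|E|\log|E|)$, as in [12]. By Theorems 4.1 and 4.2, the returned cycle maximizes $d(C)$ at a dual optimum and is within $2\varepsilon$ of the maximum in general. The search itself works on any signed weighted graph, including the projection graphs that [12] uses for non-binary variables.

## 5 Related Work

The equality of the two maxima, the score $d(C,F)$ and the nearly linear search are due to Sontag, Choe and Li [12]; see also Sontag's thesis [11]. The inequality $d(C,F)\le d(C)$ is already noted in [12]. We did not have access to the supplement of [12] or to the text of [11]. Our comparison therefore rests on the description of the proof in the main text of [12], and we claim no priority for the cycle-by-cycle form of the statement. According to that description, optimality enters through complementary slackness, which requires the primal program and strong duality. Here a longest-path potential takes their place, and the rest of the proof is one shortcut.

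Two earlier lines of work supply our tools. First, Step 1 is a one-cycle version of a standard principle: the bound can be improved when the locally maximal tuples have no nonempty arc consistent subset. This principle underlies the augmenting DAG algorithm of Koval and Schlesinger, reviewed by Werner [15], and virtual arc consistency [3]. Second, trellis cycles that make several laps are the pseudocodewords of tail-biting decoding [4]. The potential in Theorem 4.2 is the usual one for minimum mean cycles [6].

Paths through pairs of states have also been used to detect frustration. Komodakis and Paragios [7] follow tight pairs around a cycle in order to repair it. Kudekar, Johnson and Chertkov [8] look for directed cycles of an implication graph that visit both states of a variable. More recently, Lev-Ran, Arkhipov and Kolmogorov [9] showed that singleton arc consistency finds a strict tightening whenever a frustrated cycle exists. Step 2 uses a similar picture to determine the exact value of $d(C)$.

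The sign propagation in Section 4.2 comes from Johnson [5] and [12]. Two-coloring a maximum spanning tree is a known device in minimum-diameter clustering [1], and we have only adapted it to signed edges.

## 6 Discussion

The proof separates the two hypotheses of the theorem. Dual optimality is used only to find a directed cycle of tight arcs, and that step works for any number of states. Binary variables are used to conclude that a simple directed cycle making more than one lap covers the whole trellis, so that every other arc is a shortcut. With three or more states, such a cycle may miss nodes or make more laps. In that setting, maximizing $d(C)$ is NP-hard even at a dual optimum [12, Theorem 4.3].
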